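\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Khr}{\overline{\mathit{Kh}}}
\newcommand{\CKhr}{\overline{\mathit{CKh}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\Wh}{\mathit{Wh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Khovanov homology detects the stevedore among slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that reduced Khovanov homology detects the stevedore, and every pretzel knot $P(-3,3,n)$ with $n$ odd, among slice knots. We also prove that the reduced Khovanov homology of a ribbon knot of fusion number one has dimension at least $9$, with equality exactly for the knots $P(-3,3,n)$, $n\in\Z$.
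\end{abstract}

Much of what is known about the topological content of Khovanov homology takes the form of detection theorems. Kronheimer and Mrowka proved the first of these, for the unknot \cite{KM}. It was followed by theorems of Baldwin--Sivek for the trefoils \cite{BStrefoil}, Baldwin--Dowlin--Levine--Lidman--Sazdanovic for the figure-eight \cite{BDLLS}, Baldwin--Hu--Sivek for the cinquefoils \cite{BHS}, and Baldwin--Sivek for $5_2$ \cite{BS}. A natural next goal is to detect an infinite family of hyperbolic knots. Baldwin and Sivek came close: they showed that Khovanov homology detects each $P(-3,3,2m+1)$ among knots whose Alexander polynomial has degree one \cite{BS}.

In this note, we trade that hypothesis, which in their argument serves to bound the genus, for a hypothesis on the concordance class. We also treat the even members of the family. Write $P_n=P(-3,3,n)$, where each parameter counts the crossings in a column with their signs. Thus $P_0$ is the square knot and, up to mirroring, $P_1$ is the stevedore $6_1$, $P_2$ is $8_{20}$, and $P_3$ is $9_{46}$. The knot $P_n$ is hyperbolic for $n\neq0$. We work over $\F=\Z/2\Z$ unless we say otherwise. The Poincar\'e polynomial of $\Khr(P_n)$ is
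\begin{equation}\label{eq:pretzel}
1+x^n\left(x^{-3}+x^{-2}+x^{-1}+2+x+x^2+x^3\right),
\end{equation}
where $x$ records quantum grading $q=2$ and homological grading $h=1$. So these groups are $9$-dimensional, lie in grading $\delta=q/2-h=0$, and determine $n$.

Our first theorem describes every knot with Khovanov homology of this kind.

\begin{theorem}\label{thm:thin}
Let $K\subset S^3$ be a knot such that $\Khr(K)$ has dimension $9$ and lies in $\delta$-grading $0$. Then one of the following holds:
\begin{enumerate}
\item $K=P_n$ for some odd $n$.
\item $K$ is fibered of genus $2$, with the bigraded knot Floer homology of the square knot.
\item $K$ is fibered of genus at least $3$, and has infinite order in the algebraic concordance group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:slice}
Let $n$ be odd, and suppose that $\Khr(K)\cong\Khr(P_n)$ as bigraded vector spaces. If $K$ is topologically slice, or more generally has finite order in the algebraic concordance group, then $K=P_n$.
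\end{corollary}

A nontrivial knot has \emph{fusion number one} if it is obtained by attaching a single band to the two-component unlink. For these knots we obtain a complete classification from the dimension alone, with no assumption on gradings.

\begin{theorem}\label{thm:fusion}
If $K$ has fusion number one, then $\dim\Khr(K)\geq 9$, with equality if and only if $K=P_n$ for some $n\in\Z$. In particular, Khovanov homology detects every $P_n$, including the square knot and $8_{20}$, among knots of fusion number one.
\end{theorem}

These results fall short of the goal stated above, since each detects knots only within a restricted class. We have not been able to rule out case (3) of Theorem~\ref{thm:thin}, which would give unconditional detection of $P_n$ for all odd $n$. Nor do we know whether the knots $P_n$ with $n$ even are the only ones in case (2).

The proof of Theorem~\ref{thm:thin} follows the strategy of \cite{BDLLS,BS}. The additional ingredient is a signature obstruction to large genus. For Theorem~\ref{thm:fusion}, the idea is that a half twist in the band preserves the dimension of Khovanov homology but converts case (2) into case (1), where the band can be located on a Seifert surface.

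We use the standard facts that knot Floer homology detects genus \cite{OSgenus} and fiberedness \cite{Ghiggini,Ni}, and the following two theorems. The $\delta$-grading on $\HFK$ is $m-a$, the Maslov grading minus the Alexander grading, and we call $\HFK(K)$ \emph{thin} if it lies in one $\delta$-grading. The Alexander polynomial is taken to be symmetric, with $\Delta_K(1)=1$.
\begin{itemize}
\item[(A)] There is a spectral sequence from $\Khr(K)$ to the knot Floer homology of the mirror of $K$, which respects the relative $\delta$-gradings. This is due to Dowlin over $\Q$ \cite{Dowlin} and to Nahm over $\F$ \cite{Nahm}.
\item[(B)] If $K$ has genus one and $\dim\HFK(K,1)=2$, then either $\Delta_K(t)=2t-3+2t^{-1}$, or else $\Delta_K(t)=-2t+5-2t^{-1}$ and $K$ is, up to mirroring, some $P_n$ with $n$ odd or the twisted Whitehead double $\Wh^+(T_{2,3},2)$. The knot Floer homology of this double is not thin \cite[Theorem 1.2 and Table 1]{BS}.
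\end{itemize}
Statement (B) is proved in \cite{BS} under the hypothesis $\dim\HFK(K,1;\Q)=2$. This follows from the hypothesis over $\F$, because the dimension over $\Q$ is then even, nonzero, and at most $2$.

The proofs occupy the remainder of the note. We begin with three lemmas. The first is a version for half twists of computations of Hedden--Watson \cite{HW} and Wang \cite{Wang}.

Given a band sum $K_0$ of the two-component unlink $U_2$, let $K_j$ be the knot obtained by adding $j$ half twists to the band. We choose the handedness so that each half twist adds a positive crossing. Let $p_j$ be the Poincar\'e polynomial of $\Khr(K_j)$.

\begin{lemma}\label{lem:twist}
For all $j$, we have $p_{j+1}-1=x\,(p_j-1)$. Consequently, $\dim\Khr(K_j)$ is independent of $j$, and $\Delta''_{K_{j+1}}(1)=-\Delta''_{K_j}(1)$.
\end{lemma}

\begin{proof}
Let $D$ be a diagram of $K_j$, and let $D'$ be the diagram of $K_{j+1}$ obtained by inserting a positive crossing in the band. The $1$-resolution of this crossing is $D$. The $0$-resolution cuts the band, giving a diagram $E$ of $U_2$. Since $U_2$ has linking number zero, the numbers of positive and negative crossings in $E$ do not depend on its orientation. It follows that $\CKhr(D')$ is the mapping cone of the saddle map
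\[
g\colon\CKhr(E)\to\CKhr(D),
\]
with the source shifted by $(q,h)=(1,0)$ and the target by $(2,1)$.

Choose points $z$ and $w$ on the two arcs of $E$ joined by the saddle, and reduce at $z$. Let $X_z$ and $X_w$ be the associated basepoint maps, so that $X_z=0$ on the reduced complex. If $f$ is the reverse saddle map, then at the chain level
\[
gX_w=gX_z=0\qquad\text{and}\qquad fg=X_z+X_w=X_w.
\]
The points $z$ and $w$ lie on different components of $U_2$. By invariance of the module structure \cite{HN}, $\Khr(E)$ has a basis $v,X_wv$, in bigradings $(1,0)$ and $(-1,0)$. The identities above show that $g_*$ kills $X_wv$ but not $v$. Therefore $\ker g_*$ contributes $1$ to $p_{j+1}$. The class $g_*v$ has bigrading $(0,0)$, so the cokernel contributes $x(p_j-1)$.

Taking Euler characteristics gives the relation
\[
V_{K_{j+1}}(t)-1=-t\,\bigl(V_{K_j}(t)-1\bigr)
\]
between Jones polynomials. Every knot satisfies $V(1)=1$, $V'(1)=0$, and $V''(1)=-3\Delta''(1)$ \cite{Murakami}, so the last assertion follows.
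\end{proof}

Cutting the third column of $P_n$ produces $U_2$, so the knots $P_n$ form such a family. Formula \eqref{eq:pretzel} follows from the lemma and the K\"unneth formula for the square knot. In particular, $\Delta''_{P_n}(1)=4(-1)^n$.

The next lemma is due to Petkova in the thin case \cite{Petkova}. A \emph{box centered at $c$} is a $4$-dimensional bigraded vector space which lies in one $\delta$-grading and has Alexander gradings $c-1,c,c,c+1$. A box in grading $\delta$ has graded Euler characteristic
\begin{equation}\label{eq:box}
(-1)^{\delta+c+1}\,t^c\,(t-2+t^{-1}).
\end{equation}

\begin{lemma}\label{lem:boxes}
Suppose that $\HFK(K)$ is thin or that $K$ has fusion number one, and let $\tau=\tau(K)$. Then $\HFK(K)$ is a direct sum of boxes and one further summand. This summand lies in one $\delta$-grading and has one generator in each Alexander grading from $-|\tau|$ to $|\tau|$. If $\tau=0$, then it is $\F$ in bigrading $(0,0)$. In each $\delta$-grading, the multiset of centers of the boxes is invariant under $c\mapsto-c$.
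\end{lemma}

\begin{proof}
Take a reduced model $\HFK(K)\otimes\F[U,V]$ of the knot Floer complex. Its differential has the form $U\Phi+V\Psi$ plus terms of higher order. The quadratic part of the equation $\partial^2=0$ makes $\HFK(K)$ a module over
\[
\Lambda=\F[\Phi,\Psi]/(\Phi^2,\Psi^2).
\]
The operators $\Phi$ and $\Psi$ preserve $\delta$, and change the Alexander grading by $+1$ and $-1$, respectively.

The operator $\Psi$ is the first differential in the spectral sequence from $\HFK(K)$ to $\widehat{\mathit{HF}}(S^3)=\F$. We claim that all later differentials vanish. In the thin case, this is because they change $\delta$. In the other case, Juh\'asz, Miller, and Zemke proved that the $U$-torsion order of $\mathit{HFK}^-(K)$ is at most the fusion number \cite{JMZ}, and torsion order at most one is equivalent to the claim. So the homology of $\Psi$ is $\F$, in Maslov grading $0$ and Alexander grading $\tau$. By symmetry, the homology of $\Phi$ is $\F$, in Alexander grading $-\tau$.

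Since $\Lambda$ is self-injective, $\HFK(K)$ is the direct sum of a free module and a module $N$ killed by $\Phi\Psi$. The free module is a sum of boxes, and is acyclic for both operators. The module $N$ is described by the maps from the graded pieces of $N/\operatorname{rad}N$ to those of $\operatorname{rad}N$. These form a representation of a union of quivers of type $A$. Hence $N$ is a sum of zigzags, each of which has one generator in each of a string of consecutive Alexander gradings.

A zigzag of even dimension has $2$-dimensional homology for one of $\Phi$ and $\Psi$. A zigzag of odd dimension has $1$-dimensional homology for both, carried by its two ends. So $N$ is a single zigzag, with ends in Alexander gradings $\pm\tau$.

Finally, the symmetry $\HFK_m(K,a)\cong\HFK_{m-2a}(K,-a)$ of \cite{OShfk} preserves $\delta$. The centers of the boxes in a given $\delta$-grading are determined by the graded dimension of their sum, so they are symmetric as well.
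\end{proof}

For $k\geq0$, define
\[
\Delta_k(t)=1+(-1)^{k+1}(t-2+t^{-1})(t^k+t^{-k}).
\]
Then $\Delta_k(-1)=9$ and $\Delta_k''(1)=4(-1)^{k+1}$. Note that $\Delta_0(t)=-2t+5-2t^{-1}$, and that $\Delta_1$ is the Alexander polynomial of the square knot.

\begin{lemma}\label{lem:signature}
If $\Delta_K=\Delta_k$ with $k\geq2$, then $K$ has infinite order in the algebraic concordance group.
\end{lemma}

\begin{proof}
We have
\[
\Delta_k(e^{i\theta})=1+8(-1)^k\sin^2(\theta/2)\cos(k\theta).
\]
Setting $\omega=e^{i(\pi-\pi/k)}$ gives
\[
\Delta_k(\omega)=1-8\cos^2\bigl(\pi/(2k)\bigr)\leq-3.
\]
Let $A$ be a Seifert matrix for $K$ of size $2g$. The Hermitian matrix $(1-\omega)A+(1-\overline\omega)A^T$ has determinant
\[
(-1)^g\,|1-\omega|^{2g}\,\Delta_K(\omega).
\]
If its signature $\sigma_\omega(K)$ were zero, then this determinant would have sign $(-1)^g$. So $\sigma_\omega(K)\neq0$. The signature $\sigma_\omega$ is additive under connected sum, and it vanishes on algebraically slice knots whose Alexander polynomial is nonzero at $\omega$ \cite{Levine}. Hence no nonzero multiple of $K$ is algebraically slice.
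\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By (A), the group $\HFK(K)$ is thin. Since $\Khr(K)$ also lies in one $\delta$-grading,
\[
\dim\HFK(K)=|\Delta_K(-1)|=|V_K(-1)|=\dim\Khr(K)=9.
\]
If there are $b$ boxes in the decomposition of Lemma~\ref{lem:boxes}, then $2|\tau|+1+4b=9$. So $(|\tau|,b)$ is $(4,0)$, $(2,1)$, or $(0,2)$.

We first exclude the two cases with $\tau\neq0$, as in \cite{BDLLS}. A lone box is centered at $0$, so in either case $K$ is fibered of genus $|\tau|$. Then $K$ or its mirror is strongly quasipositive \cite{Hedden}, so Rasmussen's invariant over $\F$ satisfies $|s(K)|=2g(K)>0$ \cite{Livingston,MTV}. On the other hand, $\Khr(K)$ is nonzero in bigrading $(s(K),0)$. This forces $s(K)=0$, a contradiction.

Thus $\HFK(K)$ lies in $\delta$-grading $0$, and is the sum of $\F$ and two boxes centered at $\pm k$ for some $k\geq0$. By \eqref{eq:box}, we have $\Delta_K=\Delta_k$.

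If $k=0$, then $K$ has genus one and $\dim\HFK(K,1)=2$. As $\HFK(K)$ is thin, (B) shows that $K=P_n$ for some odd $n$. Here we use that the mirror of $P_n$ is $P_{-n}$.

If $k\geq1$, then $K$ is fibered of genus $k+1$. For $k=1$, the dimensions of $\HFK(K)$ in Alexander gradings $-2,\dots,2$ are $1,2,3,2,1$, so we are in case (2). For $k\geq2$, Lemma~\ref{lem:signature} places us in case (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Theorem~\ref{thm:thin} applies to $K$, and case (3) is excluded by hypothesis. The knots $K$ and $P_n$ have the same Jones polynomial, so $\Delta_K''(1)=-4$. This excludes case (2), in which $\Delta_K''(1)=4$. So $K=P_{n'}$ for some odd $n'$, and $n'=n$ by \eqref{eq:pretzel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
We have seen that each $P_n$ has fusion number one and $\dim\Khr(P_n)=9$. Suppose conversely that $K$ has fusion number one and $\dim\Khr(K)\leq9$. We will show that $K=P_n$ for some $n$. The last assertion of the theorem then follows from \eqref{eq:pretzel}.

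We first claim that $\dim\Khr(K)=9$, and that one of the following holds:
\begin{itemize}
\item[(i)] $K$ has genus one, $\dim\HFK(K,1)=2$, and $\Delta_K=\Delta_0$;
\item[(ii)] $\Delta_K=\Delta_1$.
\end{itemize}
Since $K$ is slice, $\tau(K)=0$ and $|\Delta_K(-1)|$ is a square. By (A) and Lemma~\ref{lem:boxes}, $\HFK(K)$ is the sum of $\F$ and at most two boxes. There is at least one box, because $K$ is nontrivial. A lone box would be centered at $0$ and would give $|\Delta_K(-1)|=3$ or $5$. So there are exactly two boxes, and $\dim\Khr(K)=\dim\HFK(K)=9$.

If both boxes are centered at $0$, then (B) applies. The polynomial $2t-3+2t^{-1}$ has determinant $7$, so (i) holds. Otherwise, the boxes lie in the same $\delta$-grading and are centered at $\pm k$ for some $k\geq1$. Then
\[
\Delta_K(t)=1\pm(t-2+t^{-1})(t^k+t^{-k}).
\]
One choice of sign gives $\Delta_K(-1)=-7$, so $\Delta_K=\Delta_k$. Lemma~\ref{lem:signature} forces $k=1$, and (ii) holds. This proves the claim.

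Now fix a band presenting $K$, and form the knots $K_j$ by twisting it. By Lemma~\ref{lem:twist}, each $K_j$ has $9$-dimensional reduced Khovanov homology. So each has fusion number one and satisfies (i) or (ii). The same lemma shows that the $K_j$ are pairwise distinct, and that the sign of $\Delta''_{K_j}(1)$ alternates with $j$. After reindexing, we may therefore assume that $K_j$ satisfies (i) for every even $j$. It suffices to show that every $K_j$ is one of the $P_n$.

We next place the band on a Seifert surface, following Gabai and Scharlemann--Thompson \cite{Gabai,ST}. Let $D$ be a small disk transverse to the band and meeting it in a cocore, and let $c=\partial D$. The knots $K_j$ with $j$ even arise from $K_0$ by surgeries on $c$. As they are distinct, the link $K_0\cup c$ is not split, so its exterior is irreducible. Let $S$ have least genus among the Seifert surfaces for $K_0$ that are disjoint from $c$. By \cite[Corollary 2.4]{Gabai}, the surface $S$ is a minimal genus Seifert surface for $K_j$ for all even $j$ with at most one exception. Hence $S$ has genus one.

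We may assume that $S\cap D$ consists of some circles and one arc $\alpha$, which joins the two points of $K_0\cap D$. This arc is isotopic in $D$ to the cocore. Shrinking $D$ to a neighborhood of $\alpha$ removes the circles. Then cutting $S$ along $\alpha$ gives a surface bounded by $U_2$, and adding $j$ half twists to $S$ along $\alpha$ gives a surface bounded by $K_j$. The arc $\alpha$ does not cut off a disk from $S$, since the $K_j$ are distinct. So the cut surface is an annulus bounded by $U_2$. Its core $\gamma\subset S$ is therefore a nonseparating curve which is unknotted and has self-linking number zero.

Because $\dim\HFK(K_0,1)=2<4$, a theorem of Juh\'asz \cite{Juhasz} says that $K_0$ has a unique genus-one Seifert surface up to isotopy. We may thus take $S$ to be the standard surface for one of the knots listed in (B).

Suppose that $K_0$ is $\Wh^+(T_{2,3},2)$ or its mirror. Then $S$ lies in a tubular neighborhood of a trefoil, and is the plumbing of a Hopf band with an annulus whose core is that trefoil. Up to isotopy, the only nonseparating curve on $S$ with winding number zero in this solid torus is the core of the Hopf band. That curve has self-linking number $\pm1$. So $\gamma$ has nonzero winding number and is knotted, a contradiction.

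Hence $K_0=P_n$ for some odd $n$. The same argument applies to each $K_j$ with $j$ even, so each of these is also a pretzel knot in our family. Comparing Lemma~\ref{lem:twist} with \eqref{eq:pretzel} gives $K_j=P_{n+j}$ for $j$ even. After reindexing once more, we may assume that $K_0=P(-3,3,3)$.

The surface $S$ now consists of two disks joined by three bands, with $-3$, $3$, and $3$ half twists. Suppose that $\gamma$ runs algebraically $x_i$ times over the $i$th band, so that $x_1+x_2+x_3=0$. Up to sign, the self-linking number of $\gamma$ is
\[
\tfrac32\left(-x_1^2+x_2^2+x_3^2\right)=-3x_2x_3.
\]
So $x_2=0$ or $x_3=0$. On a once-punctured torus, a nonseparating curve is determined up to isotopy by its homology class, and it is disjoint from exactly one isotopy class of essential arcs. It follows that $\alpha$ is isotopic in $S$ to the cocore of the second or the third band. Consequently, for every $j\in\Z$, the knot $K_j$ is $P(-3,3+j,3)$ or $P(-3,3,3+j)$. Both of these are $P_{3+j}$, which completes the proof.
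\end{proof}

\end{document}
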